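# The Smallest Corrections to Democratic Quark Mass Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stephenson and Goldman showed, to first order, that the quark masses and mixings can be described by democratic mass matrices with small corrections from physics beyond the Standard Model. We determine how small these corrections can be, over all weak bases and without a perturbative expansion. The answer is controlled by the two small eigenvalues of a matrix that interpolates between the up- and down-quark sectors. For present central values, the nine Yukawa couplings of each sector can all lie within 2.56% of a common value, with the masses and mixing matrix reproduced exactly, while 2.52% is impossible. The best earlier reconstruction known to us has deviations of 6%. For Hermitian corrections, the least possible length of the vector of Gell-Mann coefficients is 2.0. The dynamical origin of the corrections is not addressed.

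## I. Introduction

The idea that the Higgs boson couples equally to all quarks of a given charge goes back to Harari, Haut and Weyers [1]. The resulting "democratic" mass matrix has one massive and two massless eigenstates and produces no mixing. Many patterns of corrections have been proposed to supply the rest [2].

Stephenson and Goldman [3,4] reversed that procedure. They allowed a general Hermitian correction, attributed it to physics beyond the Standard Model (BSM), and solved for it from the data to first order. Their main result is that corrections at the percent level, with coefficients of order one, suffice. Kleppe [5] and Fritzsch, Xing and Zhang [6] built exact matrices by choosing a factorization of the Cabibbo-Kobayashi-Maskawa (CKM) matrix. The connection of near-democracy with hierarchy and alignment is discussed in Refs. [7].

The size of the corrections depends on the weak basis, and these works do not determine its minimum. The deviations quoted in Ref. [3], below 1% for up-quarks and 4% for down-quarks, refer to matrices with no mixing. With mixing included, the up-quark matrix in Eq. (17) of Ref. [6] has an entry at least 6.2% away from any common value. The corresponding figure for Eq. (15) of Ref. [5] is about 8%.

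Here we minimize over all weak bases. We obtain a lower bound on the largest deviation from democracy, and we prove that matrices exist which come within about one part in a hundred of that bound. We also solve exactly the problem of minimizing the BSM coefficients of Ref. [3]. We count phases as deviations; equal moduli with free phases [8] is a different hypothesis.

### A. Mass matrices and weak bases

We divide each mass matrix by its largest mass, so that the masses in sector $q=u,d$ are $(\epsilon_q\delta_q,\epsilon_q,1)$. With $V$ the CKM matrix, define

$$A_u={\rm diag}(\epsilon_u\delta_u,\epsilon_u,1),\qquad A_d=V\,{\rm diag}(\epsilon_d\delta_d,\epsilon_d,1)\,V^\dagger,\qquad H_q=A_q^2 .$$

The mass matrices that reproduce the data are exactly those of the form

$$M_q=UA_qW_q, \tag{1}$$

with $U,W_u,W_d$ unitary. The weak interaction requires the left-chiral factor $U$ to be the same in both sectors.

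### B. Basic concept

Let $\omega=e^{2\pi i/3}$ and introduce the orthonormal vectors

$$e=\tfrac1{\sqrt3}(1,1,1)^T,\qquad f=\tfrac1{\sqrt3}(1,\omega,\omega^2)^T,\qquad \bar f=\tfrac1{\sqrt3}(1,\omega^2,\omega)^T .$$

The democratic matrix is $M_{dem}=ee^\dagger$, with all entries $1/3$. We write

$$M_q=\mu_qM_{dem}+E_q$$

with $\mu_q$ real, and measure the correction by

$$\Delta_q=3\max_{j,k}|(E_q)_{jk}|,\qquad \rho_q=({\rm tr}\,E_qE_q^\dagger)^{1/2}.$$

These are the largest and the root-mean-square (rms) deviation of the nine entries from their common value, in units of one third of the heaviest mass. Thus $\rho_q\le\Delta_q$. We denote by $\Delta_*$ and $\rho_*$ the minima of $\max(\Delta_u,\Delta_d)$ and $\max(\rho_u,\rho_d)$ over Eq. (1) and over the $\mu_q$.

The central object is

$$H(\tau)=\tau H_u+\sigma H_d,\qquad \sigma=1-\tau,\quad 0\le\tau\le1,$$

with eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$. We set

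$$\Gamma_\kappa=\max_\tau\,(\lambda_2+\kappa\lambda_3).$$

## II. Starting point and a lower bound

We use a standard inequality. For Hermitian $X$, weights $c_1\le c_2\le c_3$ and any orthonormal basis $v_i$,

$$\sum_i c_i\,v_i^\dagger Xv_i\ \ge\ \sum_i c_i\,\lambda_i(X), \tag{2}$$

with equality for the eigenbasis. It holds because the squared overlaps of two bases form a doubly stochastic matrix, which is an average of permutations.

Let $(v_1,v_2,v_3)=U^\dagger(e,f,\bar f)$ and $P=1-ee^\dagger$. Since $PM_q=PE_q$,

$$\Delta_q^2\ge\rho_q^2\ge{\rm tr}\,PM_qM_q^\dagger=v_2^\dagger H_qv_2+v_3^\dagger H_qv_3. \tag{3}$$

The same vectors occur in both sectors. Averaging with weights $\tau,\sigma$ and using Eq. (2) with $c=(0,1,1)$ gives

$$\tau\Delta_u^2+\sigma\Delta_d^2\ \ge\ \tau\rho_u^2+\sigma\rho_d^2\ \ge\ \lambda_2+\lambda_3. \tag{4}$$

For the rms measure this bound can be attained. The underlying optimization is known in statistics as two-group fair principal component analysis [9]. The largest entry is harder to control, because it is not unitarily invariant and the eighteen entries must be bounded at once.

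## III. The smallest correction

Our principal result is that Eq. (4) is very nearly sufficient for the largest entry as well.

**Result 1.** *Let the masses, the CKM matrix and two numbers $d_u,d_d\ge0$ be given. For mass matrices with $\Delta_q\le d_q$ to exist, it is necessary that*

$$\lambda_2+\lambda_3\le\tau d_u^2+\sigma d_d^2\quad\text{for all }\tau, \tag{5}$$

*and sufficient that*

$$\lambda_2+3\lambda_3\le\tau d_u^2+\sigma d_d^2\quad\text{for all }\tau. \tag{6}$$

*Equation (5) is necessary and sufficient for $\rho_q\le d_q$. In particular,*

$$\rho_*^2=\Gamma_1\le\Delta_*^2\le\Gamma_3. \tag{7}$$

No hierarchy or small angle is assumed. If the first family is massless and unmixed, then $\lambda_3=0$ and Eq. (7) is an equality. For the observed quarks, the ratio $r=\max_\tau\lambda_3/\Gamma_1$ is about $0.01$. The coefficient of $\lambda_3$ can also be fixed.

**Result 2.** *Suppose $\Gamma_1>0$ and the maximum defining $\Gamma_2$ is attained at some $\tau\in[\frac13,\frac23]$. Then*

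$$\Delta_*^2=\Gamma_2\,[1+O(r^{3/2})], \tag{8}$$

*with an absolute constant in the remainder.*

The necessity of Eq. (5) is Eq. (4). The rest is proved in the next section.

## IV. Construction of the mass matrices

We first choose $U$, then examine a single column of $M_q$, and finally choose $W_q$.

### A. The left-chiral basis

Westwick's theorem [10] states that, for Hermitian $C$ and any complex matrix $T$, the set of values of ${\rm tr}(CU^\dagger TU)$ over unitary $U$ is convex. Take $C={\rm diag}(c_1,c_2,c_3)$ and $T=X_u+iX_d$, with $X_q$ Hermitian. The pairs

$$(S_u,S_d),\qquad S_q=\sum_ic_i\,v_i^\dagger X_qv_i,$$

then fill a compact convex set as the orthonormal basis varies.

This set misses the quadrant $S_u\le t_u$, $S_d\le t_d$ exactly when a line separates the two. That happens exactly when, for some $\tau$, the minimum of $\tau S_u+\sigma S_d$ exceeds $\tau t_u+\sigma t_d$. The minimum is given by Eq. (2). Hence a basis with $S_q\le t_q$ in both sectors exists if and only if

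$$\sum_ic_i\,\lambda_i(\tau X_u+\sigma X_d)\le\tau t_u+\sigma t_d\quad\text{for all }\tau. \tag{9}$$

Given such a basis, we define $U$ by $U(v_1,v_2,v_3)=(e,f,\bar f)$.

This settles the rms measure. Take $X_q=H_q$, $c=(0,1,1)$ and $t_q=d_q^2$, and choose $W_q$ so that $v_1^\dagger A_qW_q=\mu_qe^\dagger$. Then $E_q=PM_q$, and the last inequality in Eq. (3) is an equality.

### B. A single column

Let $g$ be a column of $W_q$. The corresponding column $UA_qg$ of $M_q$ has entries

$$\tfrac1{\sqrt3}(\gamma+z_k),\qquad z_k=\alpha\omega^k+\beta\omega^{-k},\quad k=0,1,2, \tag{10}$$

where $\gamma=v_1^\dagger A_qg$, $\alpha=v_2^\dagger A_qg$ and $\beta=v_3^\dagger A_qg$. Put $a=|\alpha|$ and $b=|\beta|$. Let $R$ be the radius of the smallest disc containing the three points $z_k$. We show that

$$a^2+b^2+\Big(\frac{ab}{a+b}\Big)^2\le R^2\le a^2+3b^2, \tag{11}$$

$$R^2\le a^2+2b^2+8b^3/a\qquad(a>0). \tag{12}$$

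For probabilities $p_k$, the variance of the $z_k$ is at most $R^2$. Equality holds for some $p$, because the center of the smallest disc is a convex combination of the points on its boundary. With $\zeta=\sum_kp_k\omega^k$, the variance is

$$\mathcal V=(1-|\zeta|^2)(a^2+b^2)+2\,{\rm Re}\,[\alpha\bar\beta(\bar\zeta-\zeta^2)].$$

The allowed $\zeta$ fill a triangle containing the disc $|\zeta|\le1/2$. Choose $|\zeta|=ab/(a+b)^2$, with a phase that makes $\alpha\bar\beta\bar\zeta\ge0$. Then

$$\mathcal V\ge a^2+b^2+2ab|\zeta|-(a+b)^2|\zeta|^2,$$

which is the lower bound in Eq. (11).

For the upper bounds, note that $a^2+\kappa b^2-\mathcal V$ is a Hermitian form in $(\alpha,\beta)$. Its diagonal elements are $|\zeta|^2$ and $\kappa-1+|\zeta|^2$, and its determinant is

$$(\kappa-2)|\zeta|^2+2\,{\rm Re}\,\zeta^3. \tag{13}$$

For $\kappa=3$, expanding and using $\sum p_k=1$ turns this into

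$$3\sum_kp_k(p_k-p_{k+1})(p_k-p_{k+2}),$$

with indices modulo 3. This is nonnegative by Schur's inequality, which proves Eq. (11).

Expression (13) is also nonnegative for $\kappa=2+2|\zeta|$. At the maximizing $\zeta$ we have $\mathcal V\ge a^2+b^2$, so $|\zeta|^2a^2\le4ab|\zeta|$. Thus $|\zeta|\le4b/a$, and Eq. (12) follows.

### C. The right-chiral basis

The three columns need small radii and also a common center. The following statement provides both.

*Let $Q$ be a Hermitian $3\times3$ matrix, and let $F$ be a continuous real function of a unit vector, independent of its phase. Then there is an orthonormal basis $g_0,g_1,g_2$ with*

$$g_j^\dagger Qg_j=\tfrac13{\rm tr}\,Q,\qquad F(g_0)=F(g_1)=F(g_2). \tag{14}$$

For quadratic $F$ this is Fillmore's theorem on equal diagonal elements [11]. Statements of this Kakutani type are usually obtained from equivariant cohomology; see Ref. [12] for flag manifolds. Here a winding number is enough.

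Let $Z$ be the set of ordered orthonormal bases satisfying the first condition in Eq. (14). On $Z$ define

$$\Phi=F(g_0)+\omega F(g_1)+\omega^2F(g_2).$$

It vanishes exactly when the second condition holds. Suppose that it never vanishes.

In an eigenbasis of $Q$, let $D(\psi)={\rm diag}(1,e^{i\psi},e^{2i\psi})$. This commutes with $Q$, so it maps $Z$ to itself. For a basis $\mathcal B\in Z$, let $n(\mathcal B)$ be the winding number of $\Phi(D(\psi)\mathcal B)$ about zero as $\psi$ runs from $0$ to $2\pi$. It is constant along paths in $Z$.

Take $\mathcal B$ to be the basis $g_j=(1,\omega^j,\omega^{2j})^T/\sqrt3$, which lies in $Z$. Since $D(2\pi/3)g_j=g_{j+1}$, advancing $\psi$ by $2\pi/3$ multiplies $\Phi$ by $\omega^{-1}$. Therefore

$$n(\mathcal B)\equiv-1\pmod 3. \tag{15}$$

Exchanging $g_1$ and $g_2$ conjugates $\Phi$, and so reverses the sign of $n$. But this exchange can be made continuously within $Z$. Rephase $g_2$ so that ${\rm Re}\,g_1^\dagger Qg_2=0$, and follow

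$$(g_0,\ \ g_1\cos s+g_2\sin s,\ \ -g_1\sin s+g_2\cos s),\qquad0\le s\le\pi/2 .$$

The diagonal elements of $Q$ stay fixed, and the endpoint is the exchanged basis up to phases. Hence $n(\mathcal B)=-n(\mathcal B)=0$. This contradicts Eq. (15) and proves Eq. (14).

### D. Completion of the construction

Assume Eq. (6). By Eq. (9), there is a left-chiral basis for which

$$S_q=v_2^\dagger H_qv_2+\kappa\,v_3^\dagger H_qv_3\le d_q^2,\qquad\kappa=3,$$

in both sectors. In each sector take

$$Q=A_q(v_2v_2^\dagger+\kappa\,v_3v_3^\dagger)A_q .$$

Then $g^\dagger Qg=a^2+\kappa b^2$ and ${\rm tr}\,Q=S_q$.

Let $z(g)$ be the center of the smallest disc containing the three entries of $UA_qg$. This center is unique and therefore depends continuously on $g$. It also satisfies $z(e^{i\psi}g)=e^{i\psi}z(g)$. We may thus apply Eq. (14) with $F=|z|$.

Rephase each resulting $g_j$ so that $z(g_j)\ge0$. The three centers are now the same number, which we call $\mu_q/3$. Set $W_q=(g_0,g_1,g_2)$. By Eq. (10), every entry in column $j$ of $M_q$ lies within $R_j/\sqrt3$ of $\mu_q/3$. Hence

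$$\Delta_q^2=3\max_jR_j^2,\qquad a_j^2+\kappa b_j^2=S_q/3. \tag{16}$$

With $\kappa=3$, Eq. (11) gives $\Delta_q^2\le S_q\le d_q^2$. This proves Result 1.

When the $b_j$ are small, the three entries of each column lie near the corners of an equilateral triangle centered on the common value. All nine corrections then have nearly the same modulus.

### E. The next order

To prove Result 2, measure all squared masses in units of $\Gamma_1$, so that $\lambda_3\le r$ for every $\tau$. Equation (7) gives $|\Delta_*^2-\Gamma_2|\le r$, so only small $r$ needs to be considered. Fix the maximizing $\tau\in[\frac13,\frac23]$, at which $\Gamma_2=\lambda_2+2\lambda_3$.

For the upper bound, repeat Sec. IV D with $\kappa=2$ and $d_q^2=\Gamma_2$. Then

$$v_2^\dagger H(\tau)v_2+2v_3^\dagger H(\tau)v_3\le\lambda_2+2\lambda_3 .$$

Subtracting Eq. (2) with $c=(0,1,1)$ gives $v_3^\dagger H(\tau)v_3\le r$. Hence $b_j^2\le v_3^\dagger H_qv_3\le3r$ for every column. If $S_q\le2/3$, Eqs. (11) and (16) give $\Delta_q^2\le\frac32S_q\le\Gamma_2$. Otherwise $a_j^2\ge2/9-6r$, and Eqs. (12) and (16) give $\Delta_q^2\le\Gamma_2+O(r^{3/2})$.

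For the lower bound, take optimal matrices. We may assume $\Delta_*^2\le\Gamma_2$. Assign weight $w_j=\tau$ to each up-quark column and $w_j=\sigma$ to each down-quark column, so that $w_j\ge1/3$ and $\sum w_j=3$. With $x_j=(\alpha_j,\beta_j)^T$, the matrix

$$G=\sum_jw_jx_jx_j^\dagger$$

is the restriction of $H(\tau)$ to the span of $v_2,v_3$. Equation (11) gives

$$|x_j|^2+s_j\le\Delta_*^2/3,\qquad s_j=\Big(\frac{a_jb_j}{a_j+b_j}\Big)^2. \tag{17}$$

Since ${\rm tr}\,G\ge\lambda_2+\lambda_3$,

$$\sum_jw_j\big(\Delta_*^2/3-|x_j|^2\big)\le\lambda_3\le r .$$

Every term is nonnegative, so $s_j\le3r$ and $|x_j|^2\ge1/3-3r$. Because $s_j\ge\frac14\min(a_j,b_j)^2$, each $x_j$ lies within $2\sqrt{3r}$ of one of the two coordinate axes.

All six lie near the same axis. Otherwise the smaller eigenvalue of $G$ would be at least $1/9-O(\sqrt r)$. But the larger eigenvalue is at least $\lambda_2$ by interlacing, and ${\rm tr}\,G\le\lambda_2+2\lambda_3$, so the smaller is at most $2r$.

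By the symmetry of Eq. (17), we may take all $b_j=O(\sqrt r)$. Then $s_j\ge b_j^2-2b_j^3/a_j$. Summing Eq. (17) and using Eq. (2) with $c=(0,1,2)$ gives

$$\Delta_*^2\ge\sum_jw_j(a_j^2+2b_j^2)-O(r^{3/2})\ge\Gamma_2-O(r^{3/2}).$$

This proves Result 2.

## V. Fitting to the CKM matrix

### A. Closed form

Define $\theta=\arccos|V_{tb}|$ and $\ell_q^2=\epsilon_q^2(1+\delta_q^2)$, and let $\epsilon=\max(\epsilon_u,\epsilon_d)$. Let $h_q$ be the heavy eigenvector of $H_q$. For a unit vector $v$, put $\cos\phi_q=|h_q^\dagger v|$. Then $\phi_u+\phi_d\ge\theta$, and every division of $\theta$ between the two angles occurs. Also,

$$\ell_q^2+(1-\epsilon^2)\sin^2\phi_q\le{\rm tr}\,H_q-v^\dagger H_qv\le\ell_q^2+\sin^2\phi_q .$$

The minimum over $v$ of the weighted middle expression is $\lambda_2+\lambda_3$.

The minimum $k$ of $\tau\sin^2\phi_u+\sigma\sin^2\phi_d$ is one minus the largest eigenvalue of $\tau h_uh_u^\dagger+\sigma h_dh_d^\dagger$. It therefore obeys $k(1-k)=\tau\sigma\sin^2\theta$, so $k\ge\tau\sigma\sin^2\theta$. The choice $\phi_u=\sigma\theta$, $\phi_d=\tau\theta$ shows that $k\le\tau\sigma\theta^2$. Thus

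$$\tau\sigma\,w_-\le\lambda_2+\lambda_3-\tau\ell_u^2-\sigma\ell_d^2\le\tau\sigma\,w_+, \tag{18}$$

where $w_-=(1-\epsilon^2)\sin^2\theta$ and $w_+=\theta^2$. When $w_-\ge|\ell_d^2-\ell_u^2|$, maximizing over $\tau$ gives

$$\Lambda(w_-)\le\Gamma_1\le\Lambda(w_+),\qquad\Lambda(w)=\frac w4+\frac{\ell_u^2+\ell_d^2}2+\frac{(\ell_d^2-\ell_u^2)^2}{4w}. \tag{19}$$

### B. Evaluation with present data

We use the running masses at $M_Z$ from Ref. [13]:

$$(m_u,m_c,m_t)=(1.23,\ 620,\ 168260)\ {\rm MeV},\qquad(m_d,m_s,m_b)=(2.67,\ 53.16,\ 2839)\ {\rm MeV}.$$

For the mixing we take $s_{12}=0.22501$, $s_{23}=0.04183$, $s_{13}=0.003732$ and a phase of $1.147$ [14]. The bounds below refer to these central values. They give

$$\ell_u^2=1.3578\times10^{-5},\qquad\ell_d^2=3.5151\times10^{-4},\qquad\theta=0.042008,$$

and $w_-=1.76303\times10^{-3}$, $w_+=1.76469\times10^{-3}$. Equation (19) becomes

$$6.394\times10^{-4}<\Gamma_1<6.399\times10^{-4}. \tag{20}$$

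To bound $\lambda_3$, put $x_0=7\times10^{-6}$, $X=x_0-H_u$ and $Y=x_0-H_d$. We use

$$\det(\tau X+\sigma Y)=\tau^3\det X+\tau^2\sigma\,{\rm tr}(Y\,{\rm adj}X)+\tau\sigma^2\,{\rm tr}(X\,{\rm adj}Y)+\sigma^3\det Y. \tag{21}$$

The diagonal of $H_d$ in the up-quark mass basis is $(3.252\times10^{-5},\,2.082\times10^{-3},\,0.9982)$. That of $H_u$ in the down-quark mass basis is $(7.435\times10^{-5},\,1.703\times10^{-3},\,0.9982)$. Hence

$$10^9\det[x_0-H(\tau)]=0.046\,\tau^3+\sigma\,(14.40\,\tau^2-10.67\,\tau\sigma+2.10\,\sigma^2).$$

The quadratic has negative discriminant, so the determinant is positive for all $\tau$. If $x_0\le\lambda_3$, it would be a product of three nonpositive factors. Therefore $\lambda_3<7\times10^{-6}$ throughout, and $\Gamma_3<6.539\times10^{-4}$. Result 1 now gives

$$\boxed{\,2.52\%<\Delta_*<2.56\%\,},\qquad\rho_*=2.53\%. \tag{22}$$

The input uncertainties, chiefly that of $m_s$ in Ref. [13], shift these values by about $0.08$ percentage points. This is larger than the width of the interval.

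Equation (18) and the bound on $\lambda_3$ place the maximum defining $\Gamma_2$ inside $[\frac13,\frac23]$, so Result 2 applies. Near the maximum, at $\tau\simeq0.40$, one has $\lambda_3\simeq6.5\times10^{-6}$ and $\sqrt{\Gamma_2}\simeq2.54\%$. We have not used the asymptotic formula to narrow Eq. (22).

One sector can be made more democratic at the expense of the other. For $A,B\ge0$, the inequality $\tau A+\sigma B\ge\tau\sigma w$ holds for all $\tau$ exactly when $\sqrt A+\sqrt B\ge\sqrt w$. Equations (5) and (18) therefore require $\Delta_q\ge\ell_q$ and

$$\sqrt{\Delta_u^2-\ell_u^2}+\sqrt{\Delta_d^2-\ell_d^2}\ge0.04198. \tag{23}$$

The same condition is sufficient if each $\ell_q^2$ is increased by $1.4\times10^{-5}$ and the right side is replaced by $0.04201$. For example, $\Delta_u\le1\%$ forces $\Delta_d>3.7\%$.

### C. CP violation

Our matrices have the form of Eq. (1), so they reproduce the CKM phase exactly. By Eq. (21), the eigenvalues of $H(\tau)$ depend on $V$ only through the moduli $|V_{ij}|$. Equation (19) involves only $|V_{tb}|$. At fixed $|V_{tb}|$, the Cabibbo angle and CP violation therefore enter our bounds only through the small eigenvalue $\lambda_3$.

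### D. BSM parameter constraints

In Ref. [3] the correction is Hermitian,

$$E_q=\epsilon_q\sum_{a=0}^8y_a^{(q)}T_a,\qquad{\rm tr}\,T_aT_b=2\delta_{ab},$$

with $T_a$ the Gell-Mann matrices of $U(3)$. Thus $\rho_q^2=2\epsilon_q^2|y^{(q)}|^2$, and the rms problem is that of making the BSM coefficients as small as possible.

A Hermitian mass matrix has the form $UA_q'U^\dagger$, where $A'_q$ is a Hermitian square root of $H_q$. Minimizing over $\mu_q$ gives

$$\rho_q^2={\rm tr}\,H_q-(v_1^\dagger A_q'v_1)^2 .$$

Since $|v_1^\dagger A'_qv_1|\le v_1^\dagger A_qv_1$, the positive root is best. Applying Eq. (9) to $X_q=-A_q$ with $c=(0,0,1)$ gives the exact criterion.

**Result 3.** *For $d_q\le1$, Hermitian mass matrices with $\rho_q\le d_q$ exist if and only if, for all $\tau$,*

$$\lambda_1(\tau A_u+\sigma A_d)\ge\tau\sqrt{1+\ell_u^2-d_u^2}+\sigma\sqrt{1+\ell_d^2-d_d^2}. \tag{24}$$

To evaluate this, put $\xi_q=1-\sqrt{1+\ell_q^2-d_q^2}$. The requirement is that $1-v_1^\dagger A_qv_1\le\xi_q$ in both sectors. The left side lies between $(1-\epsilon_q)\sin^2\phi_q$ and $\sin^2\phi_q$. Hence the first of the following conditions is necessary and the second is sufficient:

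$$\sum_q\arcsin\sqrt{\frac{\xi_q}{1-\epsilon_q}}\ge\theta,\qquad\sum_q\arcsin\sqrt{\xi_q}\ge\theta. \tag{25}$$

Set $d_q=\sqrt2\,\epsilon_qy$. For $y=1.98$ the first sum is $0.04180<\theta$. For $y=2.01$ the second is $0.04218>\theta$. The least possible value $y_*$ of $\max_q|y^{(q)}|$ thus satisfies

$$1.98<y_*<2.01. \tag{26}$$

To leading order, $y_*^2\simeq\frac12+\theta^2/(\epsilon_u+\epsilon_d)^2$. Equation (26) turns the statement that the coefficients can be of order one into a sharp bound.

Taking instead $d_u=d_d$, the first sum is $0.04183$ at $3.25\%$ and the second is $0.04208$ at $3.28\%$. The least rms deviation of Hermitian matrices lies between these values, compared with about $4.0\%$ in Ref. [6].

For the largest entry of a Hermitian correction we have only partial bounds. The lower bound is $3.25\%$. For an upper bound, let $N_{ab}=v_a^\dagger A_q'v_b$ in a basis with $N_{12}$ real. Map $(v_1,v_2,v_3)$ to $(e,e^{i\pi/6}f,\bar f)$ and take $\mu_q={\rm tr}\,N$. With $\chi_j=\pi/6+2\pi j/3$, the terms in $N_{12}$ and $N_{22}$ contribute to $3(E_q)_{jk}$ an amount of squared modulus

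$$4N_{12}^2\cos^2\tfrac{\chi_j+\chi_k}2+4N_{22}^2\sin^2\tfrac{\chi_j-\chi_k}2\le3(N_{12}^2+N_{22}^2).$$

Bounding the remaining terms separately gives

$$\Delta_q\le\sqrt{3(N_{12}^2+N_{22}^2)}+\sqrt3\,|N_{33}|+2|N_{13}|+2|N_{23}| .$$

Apply this to the matrices in Eqs. (26) and (27) of Ref. [6], with the order of the basis reversed. For the inputs used there, it gives $5.0\%$ in both sectors, in place of $6.2\%$.

## VI. Discussion

The floor of $2.5\%$ comes mainly from mixing. Of the three terms in Eq. (19), $\theta^2/4$ supplies about $70\%$ of $\Gamma_1$. The democratic direction cannot coincide with both the top and the bottom quark, and at the optimum it lies about $0.6\,\theta$ from the former and $0.4\,\theta$ from the latter. Our formulas apply at any renormalization scale once the inputs are evaluated there.

### A. BSM contributions

A BSM model whose corrections violate Eq. (23) cannot fit the data, whatever its flavor structure. As a rough guide, a loop factor $g^2/16\pi^2$ reaches $2.5\%$ at $g\simeq2$. A radiative origin thus calls for sizable couplings, a large logarithm or several contributing fields.

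The rms bound uses only the fact that the leading mass matrices have rank one and share a left-chiral direction. It therefore applies equally to the symmetry-breaking terms of $U(2)^3$ models [15].

### B. Leptons

The results hold for charged leptons and Dirac neutrinos, with $V$ replaced by the lepton mixing matrix. Since $H(\frac12)\ge\frac12(h_uh_u^\dagger+h_dh_d^\dagger)$, we have $\Delta_*\ge\sin(\theta/2)$.

For normal ordering, $\cos\theta=|U_{\tau3}|<0.8$ [16], which gives $\Delta_*>31\%$. For inverted ordering, the two heavy masses are nearly equal and $\Delta_*$ is larger still. Small corrections to democracy cannot describe purely Dirac neutrinos. This supports the appeal to the see-saw mechanism in Ref. [3], to which this bound does not apply.

## VII. Conclusion

We have replaced the first-order fit of democratic mass matrices by conditions that hold to all orders and in every weak basis. The least achievable value of the largest deviation lies between $\sqrt{\Gamma_1}$ and $\sqrt{\Gamma_3}$, and equals $\sqrt{\Gamma_2}$ up to a relative error of order $r^{3/2}$. For the observed quarks it lies between $2.52\%$ and $2.56\%$. For Hermitian corrections, the smallest length of the BSM coefficient vector is $2.0$.

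Two questions remain. Our right-chiral basis is shown to exist but is not given by a closed formula, and the least value of the largest entry is not yet determined within the Hermitian class.
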